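\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\d{{\rm d}}\def\e{{\rm e}}
\def\vv{\varepsilon}\def\si{\sigma}

\title{\bf A Necessary and Sufficient Condition for Gradient Estimates of Degenerate Diffusion Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $P_t$ be generated by $L=\frac12\sum_{i=1}^mX_i^2+X_0$, where the $X_i$ are smooth vector fields on a compact manifold, and suppose that the intrinsic distance is finite or that $P_t$ is strong Feller. We prove that the inequality $\Gamma(P_tf)\le KP_t\Gamma(f)$ holds for small times if and only if $X_1,\dots,X_m$ satisfy H\"ormander's condition and the brackets containing $X_0$ obey an explicit bound. In this case the stronger inequality
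$$\sqrt{\Gamma(P_tf)}\le CP_t\sqrt{\Gamma(f)},\qquad t>0,$$
holds as well, and yields log-Sobolev and dimension-free Harnack inequalities. In particular, both gradient inequalities fail for infinitely degenerate Gruschin operators, and they hold for all smooth drifts exactly when the step is at most three.
\end{abstract}

\noindent AMS subject Classification: 60J60, 58J35, 35H10.\\
Keywords: gradient estimate, H\"ormander condition, Gruschin semigroup, heat kernel.

\section{Introduction}

For an elliptic diffusion with square field $\Gamma$, a lower curvature bound allows one to interchange the gradient and the semigroup. Degenerate diffusions usually have no such bound, but they may still satisfy
\begin{equation}\label{DM}\Gamma(P_tf)\le KP_t\Gamma(f),\end{equation}
or even
\begin{equation}\label{Li}\sqrt{\Gamma(P_tf)}\le CP_t\sqrt{\Gamma(f)}.\end{equation}
On the Heisenberg group these are due to Driver and Melcher \cite{DM} and to H.-Q. Li \cite{Li} respectively; see also \cite{BBBC,El,Me}. Wang \cite{W} obtained a derivative formula and the estimate $\Gamma(P_tf)\le Ct^{-1}P_tf^2$ for Gruschin type operators, extended the formula to models with a drift in the degenerate directions, and raised the question of (\ref{DM}) for $\partial_x^2+x^{2l}\partial_y^2$. Recently Baudoin and Yang \cite{BY} proved (\ref{Li}) for these last operators, for all Carnot groups, and for symmetric H\"ormander operators on compact manifolds.

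These results on (\ref{DM}) and (\ref{Li}) assume both symmetry and the bracket condition. However, the bracket condition is not necessary for hypoellipticity or for smoothness of the heat kernel \cite{KS,Ch}, and the formula of \cite{W} does not refer to it. The aim of this paper is to determine exactly which smooth diffusions satisfy (\ref{DM}) and (\ref{Li}).

Let $M$ be a compact connected $n$-dimensional manifold without boundary. We fix a Riemannian metric, with volume element $\d x$, and write $|E|$ for the volume of a set. Given smooth vector fields $X_0,\dots,X_m$, let $\xi^x_t$ solve
$$\d\xi_t=\sum_{i=1}^mX_i(\xi_t)\circ\d W^i_t+X_0(\xi_t)\d t,\qquad\xi_0=x,$$
where $W$ is a Brownian motion on $\R^m$. Put $P_tf(x)=\E f(\xi_t^x)$ and $P_t(x,E)=P_t1_E(x)$. The generator is $L=\frac12\sum_{i=1}^mX_i^2+X_0$, and $\Gamma(f)=|Xf|^2$ for $Xf=(X_1f,\dots,X_mf)$. The flow of $X_0$ is denoted by $\phi_t$.

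A curve is horizontal if its velocity is $\sum_{i=1}^m\omega_iX_i$ for a bounded measurable control $\omega$; its length is $\int|\omega|$. The intrinsic distance $\rho(x,y)\in[0,\infty]$ is the least length of a horizontal curve from $x$ to $y$. The balls $B(x,r)=\{\rho(x,\cdot)\le r\}$ are compact.

For a word $I=(i_1,\dots,i_l)\ne(0)$ in $\{0,\dots,m\}$, let $X_I=[X_{i_1},[X_{i_2},\dots,X_{i_l}]]$. Its weight $\|I\|$ is $l$ plus the number of zeros in $I$. We call $I$ horizontal if it contains no zero. The following two conditions will be used.

\paragraph{(H)} For some $s\ge1$, the horizontal brackets $X_I$ with $\|I\|\le s$ span every tangent space.

\paragraph{(D)} There is a constant $C$ such that for all words $J\neq(0)$ with $\|J\|\le s$, all $x\in M$ and all $r\in(0,1]$,
$$r^{\|J\|}X_J(x)=\sum_{I\ {\rm horizontal},\ \|I\|\le s}a_Ir^{\|I\|}X_I(x)\quad\text{with some }|a_I|\le C.$$
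Note that (D) restricts the brackets of $X_0$ but not $X_0$ itself.

\begin{thm}\label{T1} Assume that $\rho$ is finite, or that $P_t$ is strong Feller for all $t>0$. Then the following are equivalent.
\begin{enumerate}
\item[$(1)$] There are $K,t_0>0$ such that $(\ref{DM})$ holds for $t\le t_0$ and $f\in C^\infty(M)$.
\item[$(2)$] There is $C>0$ such that $(\ref{Li})$ holds for all $t>0$ and $f\in C^\infty(M)$.
\item[$(3)$] {\rm(H)} and {\rm(D)} hold.
\end{enumerate}\end{thm}

Some standing assumption is needed, as $L=\frac12\partial_x^2$ on the two-dimensional torus shows. The implication $(3)\Rightarrow(2)$ rests on the following estimates for the density $p_t(x,y)$ of $P_t(x,\cdot)$.

\begin{thm}\label{T2} Assume {\rm(H)} and {\rm(D)}. There are $c,C>0$ such that for $t\in(0,1]$ and $x,y\in M$,
\begin{equation}\label{G}\frac{c\,\e^{-C\rho(\phi_tx,y)^2/t}}{|B(x,\sqrt t)|}\le p_t(x,y)\le\frac{C\,\e^{-c\rho(\phi_tx,y)^2/t}}{|B(x,\sqrt t)|},\end{equation}
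\begin{equation}\label{LG}|X\log p_t(\cdot,y)|(x)+|X\log p_t(x,\cdot)|(y)\le C\,\frac{\sqrt t+\rho(\phi_tx,y)}t.\end{equation}\end{thm}

Gaussian bounds are classical when $X_0$ is a combination of the $X_i$ and their first brackets \cite{JS,KS}. For other drifts $p_t(x,x)$ may decay exponentially as $t\to0$, see \cite{BL}. In the symmetric case, (\ref{LG}) and (\ref{Li}) are derived in \cite{BY} from a Li--Yau inequality. This inequality is false in our setting: it implies $p_t\le Cp_{2t}$, which contradicts (\ref{G}) whenever $\rho(x,\phi_tx)/\sqrt t$ is unbounded.

\begin{cor}\label{C1} Assume {\rm(H)} and {\rm(D)}, and let $C$ be as in $(\ref{Li})$. For positive $f\in C^\infty(M)$, $t>0$ and $q>1$,
$$\frac t{2C^2}\frac{\Gamma(P_tf)}{P_tf}\le P_t(f\log f)-P_tf\log P_tf\le\frac{C^2t}2P_t\frac{\Gamma(f)}f,$$
$$(P_tf(x))^q\le P_tf^q(y)\exp\Big[\frac{qC^2\rho(x,y)^2}{2(q-1)t}\Big].$$\end{cor}

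Let $\mathcal D_j$ be the $C^\infty(M)$-module generated by the horizontal brackets of weight at most $j$.

\begin{cor}\label{C2} $(1)$ Assume {\rm(H)}. If $[X_0,X_i]\in\mathcal D_3$ for all $i$, then $(\ref{Li})$ holds. If $(\ref{DM})$ holds for small times, then $[X_0,X_i](x)\in\mathcal D_3(x)$ for all $i$ and $x$. These inequalities hold for every smooth drift if and only if one can take $s\le3$.

$(2)$ Let $L=\frac12(\partial_x^2+a(x)^2\partial_y^2)+b(x)\partial_y$ on the torus, with $a,b$ smooth and $a\not\equiv0$. Each of $(\ref{DM})$ and $(\ref{Li})$ holds if and only if every zero $x_0$ of $a$ has a finite order $l$ and $b'(x)=O(|x-x_0|^{l-2})$ near $x_0$.\end{cor}

The necessity of (H) comes from a propagation of degeneracy. Where (H) fails, the intrinsic ball of radius $r$ has thickness $O(r^N)$ for all $N$. We show that under (\ref{DM}) a thin ball produces a ball of twice the radius and comparable thickness. By iteration, the diffusion can be concentrated at a fixed time on sets of arbitrarily small volume.

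For sufficiency we follow \cite{BBBC,El,BY} in reducing (\ref{Li}) to (\ref{LG}) and a weighted $L^1$-Poincar\'e inequality. To prove these two estimates we show that, in the frame moving with the drift, $\log p_t$ satisfies the Hopf--Lax formula up to an error that is summable over dyadic scales.

Section 2 recalls the scaling maps of Nagel, Stein and Wainger. Necessity is proved in Section 3, Theorem \ref{T2} and sufficiency in Section 4, and the corollaries in Section 5.

\section{Scaling maps}

Below, $c,C$ are positive constants independent of points, radii and times, and $\asymp$ denotes comparability up to such constants. Let $U_a$ be the open ball of radius $a$ about $0$ in $\R^n$.

A \emph{graded family} consists of finitely many smooth vector fields $Z_j$ with degrees $d_j\in\mathbb N$, which span every tangent space and satisfy $[Z_j,Z_k]=\sum_{d_l\le d_j+d_k}c_{jk}^lZ_l$ with smooth $c_{jk}^l$. Let $d(x,y)$ be the infimum of those $r$ for which $x,y$ are joined in unit time by a curve with velocity $\sum a_jr^{d_j}Z_j$, $|a_j|\le1$. Denote its balls by $B_d$, and put
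$$\Lambda_d(x,r)=\max_{j_1,\dots,j_n}|\det(r^{d_{j_1}}Z_{j_1},\dots,r^{d_{j_n}}Z_{j_n})(x)|.$$
We quote the following result from \cite[Theorems 1 and 7]{NSW} and \cite[Sections 4 and 5]{St}.

\begin{lem}\label{NSW} The function $d$ is a metric, and $|B_d(x,r)|\asymp\Lambda_d(x,r)$ for $r\le1$. In particular the volume is doubling. There are $r_0,\beta>0$ such that for $x\in M$ and $r\le r_0$ one can choose $Z_{j_1},\dots,Z_{j_n}$, independent at $x$, for which
$$\Psi_{x,r}(a)=\exp\Big(\beta\sum_{l=1}^na_lr^{d_{j_l}}Z_{j_l}\Big)x$$
is a diffeomorphism of $U_1$ onto its image with the following properties, uniformly in $x,r$.
\begin{enumerate}
\item[$(1)$] $B_d(x,cr)\subset\Psi_{x,r}(U_{1/2})$, $\Psi_{x,r}(U_1)\subset B_d(x,r)$, and the Jacobian is comparable to $|B_d(x,r)|$.
\item[$(2)$] The pullbacks of the $r^{d_j}Z_j$ are bounded in every $C^k(U_1)$, and their largest $n\times n$ minor is bounded away from zero.
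\end{enumerate}\end{lem}

Following a segment in $U_1$ and using (2), we obtain
\begin{equation}\label{Hol}d(\Psi_{x,r}(a),\Psi_{x,r}(a'))\le Cr|a-a'|^{1/\max d_j}.\end{equation}
Fix smooth fields $Y_j$ spanning every tangent space. We use three graded families.
\begin{itemize}
\item The horizontal brackets of weight at most $N$, together with the $Y_j$ taken with degree $N$. The metric $d_N$ satisfies $d_N\le\rho$.
\item Under (H), the horizontal brackets of weight at most $s$. The metric $d_h$ satisfies $d_h\le\rho\le Cd_h$ by \cite[Theorem 4]{NSW}.
\item Under (H), all brackets $X_J$, $J\ne(0)$, of weight at most $s$. The metric $d_*$ satisfies $d_*\le d_h$, and (D) implies $d_*\asymp\rho$.
\end{itemize}

Assume (H) for the rest of this section. Let $X_i^\si=\phi_\si^*X_i$, so that $\partial_\si X_i^\si=\phi_\si^*[X_0,X_i]$. Expanding in $\si$, and expressing the Taylor remainder by (H), we get
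\begin{equation}\label{Tay}rX_i^{r^2\tau}=rX_i+\tau\sum_{J\ne(0),\,\|J\|\le s}c_{iJ}\,r^{\|J\|}X_J,\qquad r,|\tau|\le1.\end{equation}
Here the $c_{iJ}$ and their derivatives in $(\tau,x)$ are bounded uniformly in $r$. Since $\phi_\si$ maps horizontal curves to curves driven by the $X_i^{-\si}$, this gives $d_*(\phi_\si x,\phi_\si y)\le C(\rho(x,y)+\sqrt{|\si|})$. Therefore, under (D), for $|\si|\le t\le1$,
\begin{equation}\label{Fl}\sqrt t+\rho(\phi_\si x,\phi_\si y)\asymp\sqrt t+\rho(x,y),\qquad|B(\phi_\si x,\sqrt t)|\asymp|B(x,\sqrt t)|.\end{equation}

Let $\hat X_i(\tau)$ be the pullback of $rX_i^{r^2\tau}$ by a scaling map $\Psi_{x,r}$ of $d_*$. By (\ref{Tay}) these fields are bounded in $C^\infty$. At $\tau=0$, the iterated brackets of $\partial_\tau,\hat X_1,\dots,\hat X_m$ are the pullbacks of the $r^{\|J\|}X_J$. So these fields satisfy H\"ormander's condition uniformly on $(-\tau_0,\tau_0)\times U_1$ for some $\tau_0>0$. Under (D), the brackets of the $\hat X_i(\tau)$ alone span $\R^n$ uniformly there.

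The constants in H\"ormander's interior estimates \cite{Ho} depend only on such uniform bounds. Hence, for fixed open sets $Q'\Subset Q\subset(-\tau_0,\tau_0)\times U_1$,
\begin{equation}\label{Int}\|v\|_{C^k(Q')}\le C_k\|v\|_{L^1(Q)}\end{equation}
whenever $(\pm\partial_\tau+\frac12\sum\hat X_i^2+\sum\hat b_i\hat X_i+\hat b_0)v=0$ in $Q$, with the $\hat b_i$ in a bounded subset of $C^\infty$. This class of equations is closed under taking adjoints.

\section{Proof of Theorem \ref{T1}: necessity}

In this section we assume statement (1) of Theorem \ref{T1}, and $t\le t_0\wedge1$.

\subsection{Concentration}

The first lemma is standard. Its second part uses the log-Harnack argument of \cite{RW}.

\begin{lem}\label{L31} Let $E,F$ be Borel sets.
\begin{enumerate}
\item[$(1)$] If $\rho(E,F)\ge a\sqrt t$, then $P_t(x,E)\wedge P_t(x,F)\le\e^{-a^2/(8K)}$.
\item[$(2)$] If $P_t(x,E)\ge\frac12$, then $P_t(y,E)\ge\frac14\e^{-K\rho(x,y)^2/t}$.
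\end{enumerate}\end{lem}

\begin{proof} (1) We may take $E,F$ compact. Their distance in the Riemannian metric defined by the fields $X_1,\dots,X_m,\vv Y_j$ tends to $\rho(E,F)$ as $\vv\to0$. So for each $a'<a$ there is a smooth $f$ with $|Xf|\le1$ and $\inf_Ff-\sup_Ef\ge a'\sqrt t$. By (\ref{DM}), the martingale $\si\mapsto P_{t-\si}f(\xi_\si^x)$ has quadratic variation at most $Kt$. Either $f\ge P_tf(x)+a'\sqrt t/2$ on $F$, or $f\le P_tf(x)-a'\sqrt t/2$ on $E$. The exponential martingale inequality gives the claim.

(2) Let $(z_\si)_{\si\le t}$ be a shortest horizontal curve from $y$ to $x$ with constant speed. Let $f\geq1$ be smooth and $g_\si=\log P_{t-\si}f$. Then
$$\frac{\d}{\d\si}P_\si g_\si(z_\si)\le\Big\{-\frac12P_\si\Gamma(g_\si)+\frac{\rho(x,y)}t\sqrt{KP_\si\Gamma(g_\si)}\Big\}(z_\si)\le\frac{K\rho(x,y)^2}{2t^2}.$$
Thus $P_t\log f(x)\le\log P_tf(y)+K\rho(x,y)^2/(2t)$. This extends to bounded Borel $f\ge1$. Take $f=1+1_E/p$ and let $p\downarrow P_t(y,E)$.\end{proof}

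\begin{lem}\label{L32} Let $d\le\rho$ be the metric of a graded family. There is $K_0$ such that for every $y$ and $t$, some $x\in M$ satisfies $P_t(x,B_d(y,K_0\sqrt t))\ge0.99$.\end{lem}

\begin{proof} Let $r=\sqrt t$. By doubling there is $q$, independent of $a$ and $r$, such that $M$ is covered by $q$ finite families of $d$-balls of radius $ar$, the balls in each family being at least $ar$ apart. Fix $a$ with $\e^{-a^2/(8K)}<1/(3q)$.

For each $x$, some family has $P_t(x,\cdot)$-mass at least $1/q$. By Lemma \ref{L31}(1) it cannot be split into two parts of mass at least $1/(3q)$. So one of its balls, with center $z(x)$ say, has mass at least $1/(3q)$. We choose $z(\cdot)$ measurably. By the same lemma,
$$\P\big(d(z(x),\xi^x_t)\ge jr\big)\le C\e^{-cj^2},\qquad j\ge0.$$

Since $L^*1$ is bounded, $\int P_t(x,E)\d x\asymp|E|$. Let $G_j=\{x:j\le d(z(x),y)/r<j+1\}$. For $x\in G_j$ we have $P_t(x,B_d(y,(j+C)r))\ge\frac12$. Integrating over $G_j$ and using doubling, we get $|G_j|\le C(1+j)^C|B_d(y,r)|$. On the other hand,
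$$|B_d(y,r)|\le C\int P_t(x,B_d(y,r))\d x\le C\sum_j\e^{-cj^2}|G_j|.$$
Hence $G_j\ne\emptyset$ for some $j$ bounded by a constant, and any $x\in G_j$ has the required property.\end{proof}

\subsection{Proof of (H)}

Suppose that the horizontal brackets at a point $o$ span a space of dimension $k<n$. Choose coordinates $\R^n=\R^k\times V$ centered at $o$ such that horizontal brackets $X_{I_1}(o),\dots,X_{I_k}(o)$ form the standard basis of $\R^k$. Let $\pi$ be the projection onto $\R^k$, and $V(a)=\{v\in V:|v|\le a\}$. Fix $N\ge2$ larger than all $\|I_l\|$. Note that $d_N(y,y')\le C|y-y'|^{1/N}$. For points near $o$ and small radii we have four facts.

\medskip\noindent{\bf(a)} If a control of length at most $R$ steers $y$ to $y'$, then it steers $y+v$ to $y'+v+e$ with $|e|\le CR|v|$. This is Gronwall's inequality.

\medskip\noindent{\bf(b)} For $t=r^2$ and small $w$, with probability $1-O(r)$ we have $|\xi_t^{y+w}-\xi_t^y-w|\le\sqrt r\,|w|$. Indeed, after stopping on exit from the chart, the left side has second moment at most $Ct|w|^2$.

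\medskip\noindent{\bf(c)} There is a continuous map $\Theta(y,p)$, defined for $p$ near $\pi y$, with
$$\pi\Theta=p,\qquad|\Theta-y|\le C|p-\pi y|,\qquad\rho(y,\Theta)\le C|p-\pi y|^{1/(N-1)}.$$
As in the proof of Chow's theorem \cite[Chapter 2]{Mo}, commutators of flows give $C^1$ maps $E_l(a,y)=y+aX_{I_l}(y)+o(a)$ with $\rho(y,E_l(a,y))\le C|a|^{1/\|I_l\|}$. Compose these $k$ maps and apply the implicit function theorem.

\medskip\noindent{\bf(d)} There is a continuous map $S:B_{d_N}(x,R)\to B(x,CR)$ with $S(x)=x$ and $y-S(y)\in V(CR^N)$.

To see this, write $y=\Psi_{x,CR}(a)$ and delete the fields $Y_j$ from the exponent. This moves the point by $O(R^N)$, to $\exp(\sum a'_IR^{\|I\|}X_I)x$ with $a'$ bounded. In the free nilpotent group of step $N$, by induction on the layers, $\exp(\sum a'_IX_I)$ is a product of a fixed number of factors $\exp(t_j(a')X_{i_j})$, with $t_j$ continuous and $t_j(0)=0$. By the Campbell--Hausdorff formula, the composition of the flows of the $X_{i_j}$ for the times $Rt_j(a')$ reaches our point up to $O(R^{N+1})$. Finally apply $\Theta(\cdot,\pi y)$.

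\medskip
We measure the thickness of a ball by
$$\psi(x,R)=\sup\{|y-y'|:\ y,y'\in B(x,R),\ y-y'\in V(R^N)\}.$$
Then
\begin{equation}\label{flat}\psi(o,R)=O(R^{N'})\quad\text{for every }N'.\end{equation}
Indeed, $B(o,R)$ lies in the image of a scaling map $\Psi_{o,CR}$ of $d_{N'}$. Deleting the $Y_j$, we see that it lies within $O(R^{N'})$ of one of finitely many submanifolds $\{\exp(\sum a_lX_{J_l})o\}$, where the $X_{J_l}$ are horizontal brackets independent at $o$. On each of these $\pi$ is bi-Lipschitz near $o$, and (\ref{flat}) follows.

The main step is the following lemma.

\begin{lem}\label{L33} There are $A,C_0\ge1$ and $c_0>0$ with the following property for $x$ near $o$ and small $r$. If $0<\delta\le c_0r^N$ and $\psi(x,Ar)\le\delta$, then there are a point $x'$ with $|x'-x|\le C_0r$ and a Borel set $T$ such that
$$P_{r^2}(x',T)\ge\tfrac12,\qquad|T|\le C_0(\delta r^{-N})^{n-k},\qquad\psi(x',2Ar)\le C_0\delta.$$\end{lem}

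\begin{proof} Let $t=r^2$. All constants are fixed before $r$ is taken small.

{\bf Step 1: a transverse coordinate.} By Lemma \ref{L32} and (d), there are a constant $K_1\ge1$ and a point $x_1$ with
$$P_t\big(x_1,B(x,K_1r)+V(K_1r^N)\big)\ge0.99.$$
Necessarily $|x_1-x|\le Cr$. Let $K_2=40nK_1$ and $\Omega=B(x,2K_1r)+V(K_2r^N)$. By (b) and (c),
\begin{equation}\label{Om}P_t(x_1+w,\Omega)\ge0.98,\qquad w\in V(K_2r^N/2).\end{equation}
Choose a Borel map $h:\Omega\to V(K_2r^N)$ with $z-h(z)\in B(x,2K_1r)$. Take $A$ large compared with $K_2$ and such that $\e^{-A^2/(32K)}\le1/(100n)$.

We claim that if $z\in\Omega$, $y\in B(x,\frac34Ar)$ and $z=y+v+e$, with $v\in V$ and $|v|,|e|\le2K_2r^N$, then
\begin{equation}\label{h0}|h(z)-v|\le\delta+C|e|.\end{equation}
Indeed, $\Theta(y,\pi z)$ is within $C|e|$ of $y$. This point and $z-h(z)$ both lie in $B(x,Ar)$, and they differ by a vector in $V(CK_2r^N)\subset V((Ar)^N)$. So they differ by at most $\delta$.

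Combining (\ref{h0}) with (a), applied to the point $z-h(z)$, gives
\begin{equation}\label{h1}|h(z')-h(z)|\le\delta+CAr|h(z)|\quad\text{if }z,z'\in\Omega,\ \rho(z,z')\le Ar/2.\end{equation}
Also by (\ref{h0}), if $z$ and $z'=z+w+e$ lie in $\Omega$, with $w\in V$ and $|w|,|e|\le K_2r^N$, then
\begin{equation}\label{h2}|h(z')-h(z)-w|\le\delta+C|e|.\end{equation}

{\bf Step 2: choice of the starting point.} Call $(x',a)$ good if $P_t(x',\{z\in\Omega:|h(z)|\le a\})\ge\frac12$. By (\ref{h0}), $(x_1,2K_1r^N)$ is good. Starting from this pair, and as long as $a\ge16n\delta$, we pass from a good pair $(x',a)$ to a good pair $(x'-w,a/2)$ with $w\in V(2na)$. The total shift is at most $8nK_1r^N$, so (\ref{Om}) applies at every stage.

By (\ref{h1}), the subsets $\{|h|\le a\}$ and $\{|h|>2a\}$ of $\Omega$ have $\rho$-distance at least $Ar/2$. By Lemma \ref{L31}(1), $\Omega'=\{|h|\le2a\}$ therefore has $P_t(x',\cdot)$-mass at least $0.97$.

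Let $w_l$ be a median of the coordinate $h_l$, conditionally on $\Omega'$. Again by (\ref{h1}), the subsets $\{h_l\le w_l\}$ and $\{h_l>w_l+a/(8n)\}$ of $\Omega'$ are at least $Ar/2$ apart. So the second has mass at most $1/(100n)$. The same holds on the other side of the median. Thus $|h(\xi_t^{x'})-w|\le a/8$ with probability at least $0.95$. By (b), (\ref{Om}) and (\ref{h2}), with probability at least $0.9$,
$$|h(\xi_t^{x'-w})|\le a/8+\delta+C\sqrt r\,|w|\le a/2.$$
So $(x'-w,a/2)$ is good.

After finitely many stages we obtain $x'$ such that $P_t(x',T)\ge\frac12$ for $T=\{z\in\Omega:|h(z)|\le16n\delta\}$. By (\ref{h2}),
\begin{equation}\label{thin}z,\ z+w+e\in T,\quad w\in V(r^N),\quad|e|\le r^N\quad\Longrightarrow\quad|w|\le33n\delta+C|e|.\end{equation}
Cover each fiber of $\pi$ by $Cr^{-N(n-k)}$ sets of diameter $r^N$. Then (\ref{thin}) with $e=0$ gives the bound on $|T|$.

{\bf Step 3: a gap.} Let $A'$ be a large multiple of $A$, to be fixed in Step 4, and put
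$$\Sigma=\{|y-y'|:\ y,y'\in B(x',A'r),\ y-y'\in V\}.$$
Let $p=\frac14\e^{-4KA'^2}$, $J=\lceil2/p\rceil$, $C_1=34nJ$ and $c_0=1/(2C_1)$. We show that $\Sigma$ does not contain $[0,C_1\delta]$.

Otherwise there are $y_j,y_j'\in B(x',A'r)$ with $w_j=y_j'-y_j\in V$ and $|w_j|=34nj\delta$, for $1\le j\le J$. Apply to $y_j'$ a shortest control steering $y_j$ to $x'$. By (a) we reach a point $z_j\in B(x',2A'r)$ with $z_j=x'+w_j+O(r\delta)$. Lemma \ref{L31}(2) gives $\P(\xi_t^{z_j}\in T)\ge p$.

By (b), with probability $1-O(r)$ we have $\xi_t^{z_j}=\xi_t^{x'}+w_j+O(\sqrt r\,\delta)$ for all $j$. Since $|w_i-w_j|\ge34n\delta$ for $i\ne j$, (\ref{thin}) shows that at most one of these points lies in $T$. Hence $2\le Jp\le1+O(r)$, which is false for small $r$.

{\bf Step 4: connectedness.} Let $R=2Ar$, and let $y,y'\in B(x',R)$ with $y-y'\in V(R^N)$. The segment $[y,y']$ and the ball $B(x',R)$ lie in $B_{d_N}(x',CR)$. Let $S$ be the map (d) for this last ball, and fix $A'\geq2A$ so that it takes values in $B(x',A'r)$. We have
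$$|y-y'|\le|y-S(y)|+|S(y)-S(y')|+|S(y')-y'|.$$
Each term on the right can be joined to $0$ by a path in $\Sigma$. For the first and third, move the point to $x'$ along a horizontal curve in $B(x',R)$. For the second, move $y'$ to $y$ along the segment. By Step 3 each term is at most $C_1\delta$. So $\psi(x',2Ar)\le3C_1\delta$.\end{proof}

We now reach a contradiction. Fix a small $r_1>0$. For large $j$, let $r=2^{-j}r_1$ and $\delta=(2^{N+1}C_0)^{-j}$. By (\ref{flat}), $\psi(o,Ar)\le\delta$. Moreover $C_0^j\delta\le c_0r^N$. So we may apply Lemma \ref{L33} successively with the parameters $(2^ir,C_0^i\delta)$, $i=0,\dots,j$. All the points obtained stay within $2C_0r_1$ of $o$. The last application gives $x_j$ and $T_j$ such that, for the fixed time $t=r_1^2$,
\begin{equation}\label{end}P_t(x_j,T_j)\ge\tfrac12,\qquad\sum_j|T_j|<\infty.\end{equation}

Suppose that $\rho$ is finite. By Baire's theorem some ball contains an open set, and the flow of a suitable control maps this set onto a neighborhood of any given point. By compactness, $\rho$ is bounded. Lemma \ref{L31}(2) then gives $P_t(\cdot,T_j)\ge c$ on $M$. Integrating yields $|T_j|\ge c'>0$, which contradicts (\ref{end}).

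Suppose instead that $P_t$ is strong Feller. The sets $E_j=\bigcup_{i\ge j}T_i$ decrease to a null set $E$. The continuous function $P_t1_E$ has integral zero, so it vanishes. By Dini's theorem $P_t1_{E_j}\to0$ uniformly, which again contradicts (\ref{end}).

Thus the horizontal brackets span everywhere, and (H) follows by compactness.

\subsection{Proof of (D)}

Let $y\in M$, and let $r=\sqrt t$ be small. By Lemma \ref{L32} there is $x$ with $P_t(x,E)\ge0.99$, where $E=B_{d_h}(y,K_0r)$. The process $\eta_\si=\phi_{-\si}(\xi^x_{t+\si})$, $\si\ge-t$, starts at $z=\phi_tx$, satisfies $\eta_0=\xi_t^x$, and has generator $\frac12\sum(X_i^\si)^2$.

View this process through the scaling map $\Psi_{z,Ar}$ of $d_*$, with time $\tau=\si/(Ar)^2$. For a large constant $A$, it stays in $U_{1/2}$ during $[-A^{-2},0]$ with probability at least $0.9$. The density of the process killed on leaving $U_1$ has mass at most one and solves the forward equation. By (\ref{Int}) it is at most $C$ on $\{0\}\times U_{1/2}$.

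Consequently $E$ meets $B_{d_*}(z,Ar)$, and $|E|\ge c|B_{d_*}(z,Ar)|$. By doubling and Lemma \ref{NSW},
$$\Lambda_{d_*}(y,r)\le C\Lambda_{d_h}(y,r).$$
Expand $r^{\|J\|}X_J(y)$ in a basis $r^{\|I\|}X_I(y)$ which attains $\Lambda_{d_h}(y,r)$. By Cramer's rule the coefficients are at most $C$. For $r$ bounded below, (D) is immediate from (H). This proves $(1)\Rightarrow(3)$.

\section{Proofs of Theorem \ref{T2} and of sufficiency}

Assume (H) and (D). All scaling maps now refer to $d_*\asymp\rho$. Put $\gamma=1/(3s)$.

Let $u\ge0$ be a smooth solution on $(0,\infty)\times M$ of
$$\partial_tu=\Big(L+\sum_{i=1}^mb_iX_i+b_0\Big)u,$$
where the $b_i$ are fixed smooth functions. The adjoint $L^*$ has this form with $-X_0$ in place of $X_0$, and this change does not affect (D). So the results below also apply to $L^*$, with the reversed flow.

For a fixed $t\le1$ define
$$v(\si,y)=u(t-\si,\phi_\si y),\qquad\si<t.$$
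Then $(\partial_\si+L^\si+b_0\circ\phi_\si)v=0$, where $L^\si=\frac12\sum(X_i^\si)^2+\sum(b_i\circ\phi_\si)X_i^\si$. If $\eta$ is the diffusion generated by $L^\si$, the Feynman--Kac formula gives
\begin{equation}\label{FK}v(\si,y)\asymp\E[v(\si',\eta_{\si'})\,|\,\eta_\si=y],\qquad0\le\si\le\si'<t.\end{equation}

\subsection{An approximate Hopf--Lax formula}

In the next two lemmas it is essential that $\alpha$ has coefficient exactly one.

\begin{lem}\label{L41} For $\theta\in(0,\frac12]$ there are $t_0,C>0$ such that for $t\le t_0$ and $0<\si\le(1-\theta)t$,
$$v(\si,y)\le v(0,x)\exp[\alpha+C(1+\alpha)^{1-\gamma}],\qquad\alpha=\frac{\rho(x,y)^2}{2\si}.$$\end{lem}

\begin{proof} {\bf The case $\alpha\le\alpha_0$,} for any fixed $\alpha_0$. We use the argument of \cite{Bo} after rescaling. Work in the chart $\Psi_{x,A\sqrt\si}$, where $A$ is so large that $y$ corresponds to a point of $U_{1/2}$ and $\tau_1:=A^{-2}\le\tau_0/2$. The time $\si$ becomes $\tau_1$. Let $q$ be the density of the rescaled process $\eta$, started at the origin and killed on leaving $U_1$.

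We claim that $q\ge c$ on $Q=(\tau_1/2,(1+\theta)\tau_1)\times U_{3/4}$, uniformly in $x,\si$. If not, (\ref{Int}) gives a sequence along which the coefficients and the densities converge locally smoothly on $(0,2\tau_1)\times U_1$, and the limit density has a zero in $\bar Q$. The limit fields $\hat X_i(\tau)$ are bracket generating on each time slice. By Bony's strong maximum principle \cite{Bo}, the limit density vanishes on that slice and at all earlier times. But $U_{1/2}$ has mass at least $\frac12$ for all small times, uniformly. This proves the claim.

By (\ref{FK}), the integral of the rescaled $v$ over $Q$ is at most $Cv(0,x)$. So (\ref{Int}) gives $v(\si,y)\le Cv(0,x)$.

{\bf The case of large $\alpha$.} Let $R=\rho(x,y)$ and $\si_1=(1-\alpha^{-\gamma})\si$. Let $\omega$ be a control with $|\omega|=R/\si_1$ which steers $x$ to $y$ in time $\si_1$. By Girsanov's theorem, there is a probability $\mathbb Q$ under which $\tilde W=W-\int\omega$ is a Brownian motion, and
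$$\frac{\d\P}{\d\mathbb Q}=\exp\Big[-\frac{R^2}{2\si_1}-\int_0^{\si_1}\langle\omega,\d\tilde W\rangle\Big].$$
The stochastic integral has variance at most $4\alpha$, and $R^2/(2\si_1)\le\alpha+2\alpha^{1-\gamma}$.

Use a chart $\Psi_{x,CR}$ in which the controlled curve stays in $U_{1/2}$, and rescale $[0,\si_1]$ to $[0,1]$. Under $\mathbb Q$, the noise in the equation for $\eta$ is $O(\alpha^{-1/2})$. By (\ref{Tay}), its drift differs from that of the control equation by $O(\alpha^{-1/2})$. Gronwall's inequality and (\ref{Hol}) show that, with $\mathbb Q$-probability at least $\frac34$,
$$\rho(\eta_{\si_1},y)\le CR\alpha^{-1/(2s)}.$$
If $R$ is too large for a chart, then $R\asymp1$, and the same argument applies on $M$ without spatial rescaling.

By (\ref{FK}), there is therefore $y'\in B(y,CR\alpha^{-1/(2s)})$ with
\begin{equation}\label{leg}v(\si_1,y')\le v(0,x)\exp[\alpha+C_1\alpha^{1-\gamma}].\end{equation}
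Comparing $v(\si,y)$ with $v(\si_1,y')$ is an instance of the lemma with $(t,\si,x,y)$ replaced by $(t-\si_1,\si-\si_1,\phi_{\si_1}y',\phi_{\si_1}y)$. By (\ref{Fl}), the new value of $\alpha$ satisfies
$$\alpha'\le C\frac{R^2\alpha^{-1/s}+\si}{\alpha^{-\gamma}\si}\le C'\alpha^{1-2\gamma}.$$
Choose $\alpha_0$ so that for $\alpha>\alpha_0$ the above applies, $\alpha'\le\alpha^{1-\gamma}\le\alpha/2$, and $(1+\alpha')^{1-\gamma}\le\frac12(1+\alpha)^{1-\gamma}$. The lemma now follows from (\ref{leg}) by induction over the ranges $\alpha\le2^j\alpha_0$, with any constant $C\ge2(C_1+1)$ which is valid in the first case.\end{proof}

\begin{lem}\label{L42} Let $0\le\si\le\si'/2$, $0<\si'\le1$ and $\eta_\si=y$. Put $\alpha(y')=\rho(y,y')^2/(2(\si'-\si))$. Then
\begin{equation}\label{tail}\P(\alpha(\eta_{\si'})\ge a)\le\exp[-a+C(1+a)^{1-\gamma}],\qquad a\ge0.\end{equation}
If moreover $\si'<t$, there is $y'\in M$ with
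\begin{equation}\label{cal}v(\si',y')\ge v(\si,y)\exp[\alpha(y')-C(1+\alpha(y'))^{1-\gamma}].\end{equation}\end{lem}

\begin{proof} We may assume that $a$ is large and that $R=\sqrt{2a(\si'-\si)}$ does not exceed the diameter. Let $r=R\wedge r_0\asymp R$, $\vv=a^{-1/3}$ and $f=\rho(y,\cdot)$. Then $|Xf|\le1$ in the distributional sense.

Cover $M$ by sets $\Psi_{x_j,r}(U_{1/2})$ such that the $\Psi_{x_j,r}(U_1)$ have bounded overlap. Transplanting a fixed bump function gives a partition of unity $\chi_j$, supported in $\Psi_{x_j,r}(U_{3/4})$, whose first and second derivatives along the fields $r^{\|J\|}X_J$ are bounded. Let $g_j$ be the Euclidean mollification of $f$ at scale $\vv$ in the $j$-th chart, and put $g=\sum\chi_jg_j$.

By (\ref{Hol}), $f$ oscillates by at most $Cr\vv^{1/s}=Cra^{-\gamma}$ on $\vv$-balls of a chart. So $|g_j-f|\le Cra^{-\gamma}$. The commutator of $\hat X_i(0)$ with the mollifier annihilates constants, and has a kernel of size $O(\vv^{-n})$ supported within distance $\vv$. Hence $|Xg_j|\le1+Ca^{-\gamma}$. Since $Xg=\sum\chi_jXg_j+\sum(g_j-f)X\chi_j$, we get
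$$|g-f|\le CRa^{-\gamma},\qquad|Xg|\le1+Ca^{-\gamma}.$$
The first and second derivatives of $g$ along the $r^{\|J\|}X_J$ are $O(r\vv^{-1})$ and $O(r\vv^{-2})$. As $\si'/r^2\le C/a$, (\ref{Tay}) gives for $\zeta\in[\si,\si']$
$$|X^\zeta g|\le1+Ca^{-\gamma},\qquad(\si'-\si)|L^\zeta g|\le CRa^{-1/3}.$$
So the martingale part of $g(\eta)$ has quadratic variation at most $(\si'-\si)(1+Ca^{-\gamma})$. On the event in (\ref{tail}), its increment is at least $R(1-Ca^{-\gamma})$. The exponential martingale inequality proves (\ref{tail}).

Let $F=\exp[\alpha-C'(1+\alpha)^{1-\gamma}]$. For large $C'$, (\ref{tail}) implies $\E F(\eta_{\si'})\le C$. By (\ref{FK}), a maximum point of $v(\si',\cdot)/F$ satisfies (\ref{cal}).\end{proof}

\begin{proof}[Proof of $(\ref{G})$] The density is smooth by H\"ormander's theorem. By (\ref{tail}) and (\ref{Fl}),
\begin{equation}\label{t2}\P(\rho(\phi_tx,\xi_t^x)\ge R)\le C\e^{-cR^2/t}.\end{equation}
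For small $t$, Lemma \ref{L41} for $L^*$ with $\theta=\frac12$ gives
$$p_t(x,y)\le Cp_{2t}(x,z)\,\e^{C\rho(\phi_ty,z)^2/t}.$$
Integrate over $z\in B(\phi_ty,\sqrt t)$. Then (\ref{t2}), (\ref{Fl}) and doubling give the upper bound. By (\ref{t2}), some $y\in B(\phi_tx,C\sqrt t)$ has $p_t(x,y)\ge c/|B(x,\sqrt t)|$. For this $y$, the same inequality and (\ref{Fl}) give the lower bound for $p_{2t}(x,z)$. The semigroup property now shows that $p_t>0$ for all $t$, and the remaining times follow by compactness.\end{proof}

\subsection{The logarithmic gradient}

Fix $z\in M$. Let $u(t,x)=p_t(x,z)$, or let $u(t,x)=p_t(z,x)$ and reverse the flow. In both cases (\ref{G}) and (\ref{Fl}) bound $u(t,x)$ above and below by Gaussians in $\rho(x,\phi_{-t}z)$, with prefactor $|B(z,\sqrt t)|^{-1}$. Put
$$\ell=\ell(t,x)=\frac t{\sqrt t+\rho(x,\phi_{-t}z)}\le\sqrt t.$$
These bounds and (\ref{Fl}) give constants $c_1,C_1$, independent of $\theta\in(0,\frac12]$, such that
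\begin{equation}\label{far}\log\frac{v((1-\theta)t,y)}{v(0,x)}\le C_\theta+\frac{C_1t}{\ell^2}-\frac{c_1\rho(y,\phi_{-t}z)^2}{\theta t}.\end{equation}
From now on we fix $\theta\le c_1/(8C_1)$, and $t$ is small.

\begin{lem}\label{L43} There are constants $A,c,C$ with the following property. Let $\si_0=2^{-J}(1-\theta)t$ for an integer $J\ge0$. Let $y_0$ be a point given by $(\ref{cal})$ for $(\si,y,\si')=(0,x,\si_0)$, and put $k_0=\rho(x,y_0)/\si_0$. Then
$$\frac c\ell\le\kappa:=k_0\vee\frac A{\sqrt{\si_0}}\le\frac C\ell\vee\frac A{\sqrt{\si_0}}.$$\end{lem}

\begin{proof} Let $\si_j=2^j\si_0$ for $0\le j\le J$, and $(\si_{-1},y_{-1})=(0,x)$. For $j\geq1$ choose $y_j$ by (\ref{cal}), passing from $(\si_{j-1},y_{j-1})$ to the time $\si_j$. Put
$$\Delta_j=\si_j-\si_{j-1},\qquad k_j=\frac{\rho(y_{j-1},y_j)}{\Delta_j},\qquad\bar k_j=\frac1{\si_j}\sum_{i\le j}k_i\Delta_i.$$
Since $\rho(x,y_j)\le\bar k_j\si_j$, (\ref{cal}) and Lemma \ref{L41} give
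\begin{equation}\label{sum}\sum_{i\le j}\Big\{\frac{k_i^2\Delta_i}2-C(1+k_i^2\Delta_i)^{1-\gamma}\Big\}\le\log\frac{v(\si_j,y_j)}{v(0,x)}\le\frac{\bar k_j^2\si_j}2+C(1+\bar k_j^2\si_j)^{1-\gamma}.\end{equation}
We show by induction that the speeds are almost constant: if $A$ is large, then
\begin{equation}\label{speed}|k_j-k_0|\le\kappa/2,\qquad0\le j\le J.\end{equation}

Let $j\ge1$, and assume this for smaller indices. We have $\Delta_j=\si_{j-1}=\si_j/2$ and $\bar k_j=(\bar k_{j-1}+k_j)/2$. By Jensen's inequality,
$$\sum_{i\le j}k_i^2\Delta_i-\bar k_j^2\si_j\ge\frac{\si_j}4(k_j-\bar k_{j-1})^2.$$
Because $\kappa^2\si_i\ge A^22^i\geq1$, the error terms in (\ref{sum}) add up to at most $C\{(\kappa+k_j)^2\si_j\}^{1-\gamma}$. Therefore
$$|k_j-\bar k_{j-1}|\le C(\kappa+k_j)A^{-\gamma}2^{-j\gamma/2},$$
with $C$ independent of $A$. For large $A$ this implies $k_j\le3\kappa$. Now sum these bounds, using $\bar k_i-\bar k_{i-1}=(k_i-\bar k_{i-1})/2$ and $\bar k_0=k_0$. We get $|k_j-k_0|\le CA^{-\gamma}\kappa$, which proves (\ref{speed}).

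If $\kappa=k_0$, then all $k_j\ge\kappa/2$. For large $A$, the left side of (\ref{sum}) with $j=J$ is then at least $c\kappa^2t$. By (\ref{far}), $\kappa\le C/\ell$. This is the upper bound.

For the lower bound we may assume $\kappa\le1/(6\ell)$. Since $\rho(x,y_J)\le2\kappa t$ and $\sqrt t\le\kappa t$,
$$\rho(y_J,\phi_{-t}z)\ge t/\ell-3\kappa t\ge t/(2\ell).$$
By (\ref{sum}), (\ref{far}) and the choice of $\theta$, we get $-C\kappa^2t\le C_\theta-C_1t/\ell^2$. As $\kappa^2t\ge1$, it follows that $\kappa\ge c/\ell$.\end{proof}

\begin{proof}[Proof of $(\ref{LG})$] It suffices to show $|Xu(t,x)|\le Cu(t,x)/\ell$ for small $t$. Let $\si=\ell^2/8$, $t'=t+\si$ and $x'=\phi_{-\si}x$. By (\ref{Fl}), $\ell(t',x')\asymp\ell$. Apply Lemma \ref{L43} at $(t',x')$ with $\si_0\in[2\si,4\si]$. It gives $\rho(x',y_0)\le C\ell$, and hence $\rho(x,\phi_\si y_0)\le C\ell$. By (\ref{cal}) and Lemma \ref{L41},
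$$u(t',x')\le Cu(t'-\si_0,\phi_{\si_0}y_0)=Cv(\si_0-\si,\phi_\si y_0)\le C'u(t,x).$$
Lemma \ref{L41} at $(t',x')$, together with (\ref{Fl}), now shows that $v\le Cu(t,x)$ on $[-\si/2,\si/2]\times\Psi_{x,\ell}(U_1)$. The estimate (\ref{Int}) in this chart gives $\ell|Xu(t,x)|\le Cu(t,x)$.\end{proof}

This completes the proof of Theorem \ref{T2}. We also need growth of the kernel on the scale $\ell$.

\begin{lem}\label{L44} There are $c,C>0$ such that for every sufficiently large $\lambda$ with $\lambda\ell\le\sqrt t$, some $y\in B(x,C\lambda\ell)$ satisfies $u(t,y)\ge\e^{c\lambda}u(t,x)$.\end{lem}

\begin{proof} Take $\si_0\in[\lambda\ell^2/2,\lambda\ell^2]$ in Lemma \ref{L43}. For large $\lambda$ we get $k_0\asymp1/\ell$. So $\rho(x,y_0)\le C\lambda\ell$, and (\ref{cal}) gives $v(\si_0,y_0)\ge\e^{c\lambda}v(0,x)$. Finally, $v(\si_0,y_0)\le Cv(0,y_0)$ by Lemma \ref{L41}.\end{proof}

\subsection{Proof of (\ref{Li})}

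We use Jerison's Poincar\'e inequality \cite{Je}: on an intrinsic ball $B$ of small radius $r$,
\begin{equation}\label{Poi}\int_B|f-f_B|\,\d y\le Cr\int_B|Xf|\,\d y,\end{equation}
where $f_B$ is the mean over $B$.

Fix $x$ and a small $t$. Write $p=p_t(x,\cdot)$ and $\ell(y)=t/(\sqrt t+\rho(\phi_tx,y))$. For a large constant $\lambda$, let $B_0=B(\phi_tx,\lambda\sqrt t)$ and $g=f-f_{B_0}$. We shall prove that
\begin{equation}\label{WP}I:=\int_M\frac{|g|}\ell\,p\,\d y\le C\int_M|Xf|\,p\,\d y.\end{equation}

By the Vitali lemma, $M\setminus B_0$ is covered by balls $B_j=B(y_j,\ell_j)$, with $y_j\notin B_0$ and $\ell_j=\ell(y_j)$, such that the $B(y_j,\ell_j/5)$ are disjoint. Since $\lambda\ell_j\le\sqrt t$, Lemma \ref{L44} gives points $y_j'$ with $p(y_j')\ge\e^{c\lambda}p(y_j)$. The balls $B_j$ and $B_j'=B(y_j',\ell_j)$ lie in a ball $B_j^*=B(y_j,C\lambda\ell_j)$.

For large $\lambda$ we have $\ell/\ell_j\in[\frac12,2]$ on $B_j^*$. By doubling, there is $\nu$ such that $|B_j|\le C\lambda^\nu|B_j'|$ and each point lies in at most $C\lambda^\nu$ of the $B_j^*$. By (\ref{LG}), $p\asymp p(y_j)$ on $B_j$ and $p\asymp p(y_j')$ on $B_j'$, with constants independent of $\lambda$. Moreover $p\ge\e^{-C\lambda}p(y_j)$ on $B_j^*$. Applying (\ref{Poi}) on $B_j^*$, we get
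$$\int_{B_j}|g|\le C\lambda^\nu\int_{B_j'}|g|+C_\lambda\ell_j\int_{B_j^*}|Xf|.$$
Multiply by $p(y_j)/\ell_j$ and sum over $j$:
$$\int_{M\setminus B_0}\frac{|g|}\ell\,p\le C\lambda^{2\nu}\e^{-c\lambda}I+C_\lambda\int_M|Xf|\,p.$$
Fix $\lambda$ so that the coefficient of $I$ is at most $\frac12$, and then take $t$ so small that (\ref{Poi}) applies to all the balls used. On $B_0$ we have $\ell\asymp\sqrt t$ and $p\asymp p(\phi_tx)$. So (\ref{Poi}) bounds the integral over $B_0$ by $C\int|Xf|p$. This proves (\ref{WP}).

Since $P_t1=1$, (\ref{LG}) and (\ref{WP}) give, for $t$ below some $t_0>0$,
$$|XP_tf|(x)=\Big|\int_MXp_t(\cdot,y)(x)\,g(y)\,\d y\Big|\le CI\le C'P_t|Xf|(x).$$
For $t\ge t_0$, the semigroup property gives $p_t\ge c$ and $|Xp_t(\cdot,y)|\le C$ uniformly. Chaining finitely many balls in (\ref{Poi}), we obtain
$$|XP_tf|\le C\int_M|f-f_M|\le C'\int_M|Xf|\le C''P_t|Xf|.$$
Thus $(3)\Rightarrow(2)$. As $(2)\Rightarrow(1)$ by Jensen's inequality, Theorem \ref{T1} is proved.

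\section{Proofs of Corollaries \ref{C1} and \ref{C2}}

\begin{proof}[Proof of Corollary \ref{C1}] We use the usual interpolation arguments \cite{BBBC,W97}. Let $f_\si=P_{t-\si}f$. Then
$$P_t(f\log f)-P_tf\log P_tf=\frac12\int_0^tP_\si\frac{\Gamma(f_\si)}{f_\si}\,\d\si.$$
By (\ref{Li}) and the Schwarz inequality, $\Gamma(P_\tau g)/P_\tau g\le C^2P_\tau(\Gamma(g)/g)$ for $g>0$. Taking $(\tau,g)=(t-\si,f)$ and $(\tau,g)=(\si,f_\si)$ gives the two entropy bounds.

Next, let $(z_\si)_{\si\le t}$ be a shortest horizontal curve from $x$ to $y$ with constant speed, and put $F(\si)=P_\si f_\si^q(z_\si)$. By (\ref{Li}),
$$F'(\si)\ge qP_\si\Big\{f_\si^q\Big(\frac{q-1}2|X\log f_\si|^2-\frac{C\rho(x,y)}t|X\log f_\si|\Big)\Big\}(z_\si)\ge-\frac{qC^2\rho(x,y)^2}{2(q-1)t^2}F(\si).$$
Integration over $[0,t]$ gives the Harnack inequality.\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}] (1) If all $[X_0,X_i]\in\mathcal D_3$, the Jacobi identity gives $[X_0,\mathcal D_j]\subset\mathcal D_{j+2}$. So $X_J\in\mathcal D_{\|J\|}$ for $J\neq(0)$, and (D) holds. This hypothesis is automatic when $s\le3$. Conversely, let $s>3$ and assume (D). Taking $J=(0,i)$, dividing by $r^3$ and letting $r\to0$, we get $[X_0,X_i](x)\in\mathcal D_3(x)$.

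Finally, suppose that $Y(x)\notin\mathcal D_3(x)$ for some field $Y$ and some point $x$. By (H) there are $i\geq1$ and a smooth $f$ with $f(x)=0$ and $X_if(x)=1$. For $X_0=fY$ we have $[X_0,X_i](x)=-Y(x)$, so (\ref{DM}) fails.

(2) The distance $\rho$ is finite because $a\not\equiv0$. Apart from $\partial_x$, the nonzero brackets are, up to sign, $a^{(j)}\partial_y$ of weight $j+1$ and $b^{(j)}\partial_y$ $(j\ge1)$ of weight $j+2$. So (H) says that all zeros of $a$ have finite order. Away from the zeros, (D) is automatic. Near a zero $x_0$ of order $l$ it reads
$$r^{j+1}|b^{(j)}(x)|\le C(|x-x_0|+r)^l,\qquad1\le j\le s-2.$$
By Taylor's formula, this holds if and only if $b^{(j)}(x_0)=0$ for $1\le j\le l-2$. The assertion now follows from Theorem \ref{T1}.\end{proof}

\end{document}
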